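\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption $\mathcal S$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\br}{\mathbf r}
\newcommand{\Err}{\mathrm{Err}}

\title{Sharp convergence rates for hyperbolic approximations of dispersive and diffusive-dispersive equations with arbitrary flux}
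\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barthwal, Dhaouadi and Rohde introduced energy-consistent hyperbolic and hyperbolic-parabolic approximations of $u_t+f(u)_x=\eps u_{xx}+\gamma u_{xxx}$. They proved convergence at the rate $\alpha^{-1/2}$ in the relaxation parameter for $H^6$ data and monotone fluxes with bounded derivatives, assuming that the approximate solutions exist. We treat every smooth flux and every finite-energy solution of the periodic problem. We show that the approximate system with prepared data has a classical solution on the whole time interval, and that for $H^s$ data, $s\ge1$, it converges in $H^1$ at the rate $\alpha^{-\min\{(s-1)/7,1\}}$, uniformly as $\eps\to0$. The exponent is optimal for every flux and every $s$. For $H^6$ data the optimal order is $5/7$ without diffusion and $1$ with fixed diffusion. The proof couples the relative entropy with a space-time $L^4$ estimate for the slow mode of the system.
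\end{abstract}

\noindent\textbf{Mathematics subject classification.} 35A35, 35B25, 35L45, 35Q53.

\section{Introduction}
Let $I$ be a bounded interval. This article concerns periodic solutions of
\begin{equation}\label{main}
u_t+f(u)_x=\eps u_{xx}+\gamma u_{xxx}\quad\text{in }I_T=I\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
where $f\in C^\infty(\R)$, $\eps\ge0$ and $\gamma\ne0$. The class contains the Korteweg--de Vries (KdV), modified KdV and Gardner equations and their viscous versions. Extending an elliptic relaxation of Corli and Rohde \cite{CR}, Barthwal, Dhaouadi and Rohde \cite{BDR} proposed to approximate \eqref{main} by the following system for $\bU^\alpha=(u^\alpha,\psi^\alpha,w^\alpha,p^\alpha)$:
\begin{equation}\label{sys}
\begin{aligned}
u^\alpha_t+(f(u^\alpha)+\sgn(\gamma)\psi^\alpha)_x&=\eps u^\alpha_{xx},\\
\alpha^{-1}\psi^\alpha_t+(f(u^\alpha)+\sgn(\gamma)\psi^\alpha)_x+w^\alpha&=\eps\alpha^{-1}\psi^\alpha_{xx},\\
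\beta w^\alpha_t-|\gamma|p^\alpha_x-\psi^\alpha&=0,\\
p^\alpha_t-w^\alpha_x&=\eps p^\alpha_{xx}.
\end{aligned}
\end{equation}
Here $\alpha$ is large and $\beta>0$ is small. For $\eps=0$ the system is hyperbolic and inherits the Hamiltonian structure of \eqref{main}. Main results I and II of \cite{BDR} state that
\begin{equation}\label{err}
\Err:=\|u^\alpha-u\|_{L^\infty(0,T;L^2)}+\|p^\alpha-u_x\|_{L^\infty(0,T;L^2)}\le C\alpha^{-1/2}
\end{equation}
for $\beta=\alpha^{-1}$ and prepared data, if $u$ is a classical solution with $u_0\in H^6$ and
\begin{equation}\label{old}
f',f''\in L^\infty(\R),\qquad \inf_{\R}\,\sgn(\gamma)f'>0.
\end{equation}
The existence of $\bU^\alpha$ up to time $T$ is a hypothesis, verified there for $\eps>0$ and nearly constant data. Condition \eqref{old} excludes every nonlinear polynomial flux. The computations in \cite{BDR} nevertheless indicate convergence for such fluxes, with order one in a smooth test case.

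In this article we remove \eqref{old}, prove existence, and determine the rate. Let $u$ be any solution bounded in $H^1$, with $u_0\in H^s$ and $s\ge1$. For $\beta=\alpha^{-1}$ and large $\alpha$ we show that \eqref{sys} has a classical solution on $[0,T]$, and that
\begin{equation}\label{introrate}
\begin{aligned}
\|u^\alpha-u\|_{L^\infty(0,T;L^2)}&\le C\alpha^{-\min\{s/7,\,1\}},\\
\|u^\alpha-u\|_{L^\infty(0,T;H^1)}+\|p^\alpha-u_x\|_{L^\infty(0,T;L^2)}&\le C\alpha^{-\min\{(s-1)/7,\,1\}}.
\end{aligned}
\end{equation}
For $s<6$ the datum is truncated in frequency before it is prepared. The constants are uniform as $\eps\to0$, and the second error tends to zero also for $s=1$.

Section \ref{sec:stab} contains the stability theory for \eqref{sys}. In Section \ref{sec:conv} we prove \eqref{introrate} with two separate parameters $\alpha,\beta$ (Theorem \ref{thm1}), obtain first order for $H^6$ data and fixed $\eps>0$ (Theorem \ref{thm2}), and treat weak entropy solutions with general data (Theorem \ref{thm3}). Section \ref{sec:opt} gives matching lower bounds for $\Err$. In particular, for $\eps=0$ first-order convergence holds on bounded sets of $H^s$ solutions exactly when $s\ge8$. Conclusions follow in Section \ref{sec:end}.

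We close with related work and the origin of our tools. Giesselmann and Ranocha \cite{GR} proved first-order convergence to smooth solutions for a different family of hyperbolizations, whose entropy is quadratic. We borrow their idea of correcting the limit solution before inserting it into the relative entropy \cite{Daf}. For \eqref{sys} the entropy contains a primitive of $f$ and is in general not convex. The same obstacle occurs for fourth-order equations, where \cite{BDR2} keeps a monotonicity assumption and \cite{GLRS} adds artificial diffusion. Estimating time derivatives first is a device from the theory of singular limits \cite{Sch}. It was applied to other hyperbolizations, with smooth data, in \cite{Duc,DDM}. Our $L^4$ bound is a variant of Bourgain's estimate \cite{Bou}, proved by differentiation by parts in time as in \cite{BIT,KO}. Molinet and Tanaka \cite{MT,MT2} combined related bounds with energy estimates to solve \eqref{main} with $\eps=0$ and entire $f$, even below $H^1$. Rough data are handled by the method of Bona and Smith \cite{BS}; see \cite{HY,KL} for other KdV limits at low regularity.

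\subsection*{Notations}
We write $\|\cdot\|$ for the norm of $L^2(I)$ and $L^pX$ for $L^p(0,T;X)$. Integrals without limits are over $I$, and estimates without a time argument hold uniformly in time. Fourier coefficients are denoted by $\hat g(k)$, $\langle k\rangle=(1+k^2)^{1/2}$, and $\Pi_K$ is the projection onto the modes $|k|\le K$. A Fourier multiplier and its symbol carry the same name. We put $\D=\partial_t-\eps\partial_x^2$ and fix $\eps_0>0$. Unless stated otherwise, the constants in $\lesssim$ do not depend on $\alpha$, $\beta$ or $\eps\in[0,\eps_0]$.

\section{The approximate systems and their stability}\label{sec:stab}

\subsection{Normalization, prepared data and weak entropy solutions}
The substitution $(x,f,p)\to(-x,-f,-p)$ reverses the sign of $\gamma$. Rescaling the variables multiplies $f,\alpha,\beta,\eps$ by fixed positive constants. We may therefore assume from now on that
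\[
I=\R/2\pi\mathbb Z,\qquad \gamma=1 .
\]
The prepared datum belonging to a function $g$ is
\begin{equation}\label{data}
\bU[g]=\big(g,\,-g_{xx},\,g_{xxx}-f(g)_x,\,g_x\big).
\end{equation}
In the original variables the third entry is $\gamma g_{xxx}-f(g)_x$. This is the value $u_t(\cdot,0)$ required in the proof of \cite[Main result I]{BDR}. The formula printed there has $-|\gamma|$ in place of $\gamma$; for that variant see Remark \ref{rem:data}.

For $\bV=(v,\Psi,W,P)$ and $\lambda\ge1$ define
\[
e(\bV)^2=\alpha^{-1}\|\Psi\|^2+\beta\|W\|^2+\|P\|^2,\qquad |\bV|_\lambda=\|v\|+\lambda^{-1}e(\bV),
\]
and let $\langle\cdot,\cdot\rangle_e$ be the bilinear form of $e^2$. We also associate with $\bV$ the functions
\[
c=v-\alpha^{-1}\Psi,\qquad d=P-c_x,
\]
and call $d$ the \emph{defect} of $\bV$. The defect $d^\alpha$ of a solution of \eqref{sys} satisfies $\D d^\alpha=0$. For the datum \eqref{data} it is
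\begin{equation}\label{dalpha}
d^\alpha=-\alpha^{-1}\exp(\eps t\partial_x^2)g_{xxx}.
\end{equation}
With $F'=f$, the total entropy of $\bU=(u,\psi,w,p)$ is $\E(\bU)=\int F(u)\,dx+\frac12e(\bU)^2$.

\begin{definition}\label{def:weak}
Let $\eps=0$, and let $J$ be an interval on which $f'$ and $f''$ are bounded. A weak entropy solution with values in $J$ is a distributional solution $\bU\in (L^\infty L^2)^4$ of \eqref{sys} with datum $\bU_0$, such that the first components of $\bU$ and $\bU_0$ take values in $J$ and $\E(\bU(t))\le\E(\bU_0)$ for a.e.\ $t$.
\end{definition}

Thus we use only the spatial integral of the entropy inequality of \cite{BDR}. Differences and time derivatives of solutions satisfy systems of the form
\begin{equation}\label{lin}
\begin{aligned}
\D v+(q+\Psi)_x&=r_1, &\qquad \alpha^{-1}\D\Psi+(q+\Psi)_x+W&=\alpha^{-1}r_2,\\
\beta W_t-P_x-\Psi&=\beta r_3, & \D P-W_x&=r_4 .
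\end{aligned}
\end{equation}
We say that $\bar\bU=(\bar u,\bar\psi,\bar w,\bar p)$ has the \emph{residual} $\br=(r_1,\dots,r_4)$ if it solves \eqref{sys} with $-(r_1,\alpha^{-1}r_2,\beta r_3,r_4)$ added to the right-hand side. If $\bU$ is an exact solution, then $\bV=\bU-\bar\bU$ solves \eqref{lin} with $q=f(\bar u+v)-f(\bar u)$.

\begin{lemma}[Relative entropy inequality]\label{lem:rel}
Let $\bU$ be a weak entropy solution with values in $J$. Let $\bar\bU\in C^1(I\times[0,T])^4$ have residual $\br$, with $\bar u$ taking values in $J$. Then
$\mathcal H=\int\big(F(\bar u+v)-F(\bar u)-f(\bar u)v\big)dx+\frac12e(\bV)^2$ satisfies, for a.e.\ $t$,
\[
\mathcal H(t)\le\mathcal H(0)+\int_0^t\Big(\int\big(\bar u_t(q-f'(\bar u)v)+qr_1\big)dx+\langle\bV,\br\rangle_e\Big)d\tau .
\]
\end{lemma}
\begin{proof}
We have $\mathcal H=\E(\bU)-\mathcal K$ with $\mathcal K=\E(\bar\bU)+\int f(\bar u)v\,dx+\langle\bar\bU,\bV\rangle_e$. Testing \eqref{lin} with $(f(\bar u),\bar\psi,\bar w,\bar p)$ and using the equations for $\bar\bU$ gives
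\[
\mathcal K'=\int\big(f'(\bar u)\bar u_tv+(f(\bar u)+\bar\psi)_x\,q\big)dx-\langle\bV,\br\rangle_e .
\]
Insert $(f(\bar u)+\bar\psi)_x=-\bar u_t-r_1$, integrate, and use the entropy inequality.
\end{proof}

\subsection{A space-time estimate and the limit equation}
The term $\bar u_t(q-f'(\bar u)v)$ is usually estimated through $\|\bar u_t\|_{L^\infty}$. We shall use $\|\bar u_t\|\,\|v\|_{L^4}^2$ instead, and control the $L^4$ norm by dispersion.

\begin{lemma}[$L^4$ estimate]\label{lem:L4}
Let $\omega\in C^2([-K,K])$ be real and odd, with $\omega''(k)\ge k$ on $[0,K]$. Let $z$ be a real trigonometric polynomial in $x$ of degree at most $K$, with $z_t+i\omega z=H\in L^1H^{-1}$. If $\|z\|\le X$ on $[0,t]$, then, with an absolute constant $C$,
\[
\int_0^t\|z\|_{L^4}^4\,d\tau\le CX^3\Big((1+t)X+\int_0^t\|H\|_{H^{-1}}d\tau\Big).
\]
\end{lemma}
\begin{proof}
Put $z_k=\hat z(k)$. Since $z$ is real, it suffices to treat $z^+=\sum_{k\ge1}z_ke^{ikx}$. We have
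\[
\|z^+\|_{L^4}^4=2\pi\sum_{k,m,n}Q_{kmn},\qquad Q_{kmn}=z_k\,\overline{z_{k+m}}\;\overline{z_{k+n}}\,z_{k+m+n},
\]
where all four indices lie in $[1,K]$. The terms with $mn=0$ contribute at most $CX^4$. For the others let $k^*$ be the largest index and $\Omega=\omega(k)-\omega(k+m)-\omega(k+n)+\omega(k+m+n)$. Then
\[
|\Omega|=|mn|\int_0^1\!\!\int_0^1\omega''(k+\theta m+\theta'n)\,d\theta\,d\theta'\ge|mn|\Big(k+\frac{m+n}2\Big)\ge\frac{|mn|k^*}{2}.
\]
Moreover $i\Omega Q_{kmn}=-Q_{kmn}'+\tilde Q_{kmn}$, where $\tilde Q_{kmn}$ is the sum of the four products in which one coefficient of $z$ is replaced by that of $H$. Divide by $\Omega$, integrate in time and sum. For nonnegative sequences $a^1,\dots,a^4$, the Cauchy--Schwarz inequality gives
\[
\sum_{k,\,mn\ne0}\frac{a^1_ka^2_{k+m}a^3_{k+n}a^4_{k+m+n}}{|mn|}
\le\Big(\sum\frac{(a^1_k)^2}{m^2n^2}\Big)^{\frac12}\Big(\sum(a^2_{k+m}a^3_{k+n}a^4_{k+m+n})^2\Big)^{\frac12}\le C\prod_j\|a^j\|_{l^2}.
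\]
Hence the boundary terms are at most $CX^4$. In the terms with $\tilde Q$, the factor $1/k^*$ converts $\|H\|$ into $\|H\|_{H^{-1}}$.
\end{proof}

We also need a form of Gronwall's lemma. If $\phi\ge0$ is integrable and $\Phi(t)=B^2+\int_0^t\phi\,d\tau$, then
\begin{equation}\label{gron}
\int_0^t\phi^2d\tau\le C_0\Phi(t)^2\ \text{ for all }t\qquad\Longrightarrow\qquad\Phi(t)\le2^{1+4C_0t}B^2 .
\end{equation}
Indeed, $\Phi(t+h)\le\Phi(t)+(C_0h)^{1/2}\Phi(t+h)$, so $\Phi(t+h)\le2\Phi(t)$ for $h\le1/(4C_0)$.

\begin{lemma}[Estimates for the limit equation]\label{lem:limit}
Let $f\in C_c^\infty(\R)$ and $A\ge1$. The following holds with constants depending on $f,A,T,\eps_0$ and $m$.
\begin{enumerate}
\item[(i)] If $v\in L^\infty H^1$ solves $\D v-v_{xxx}+(av)_x=h$ with $\|a\|_{H^1}\le A$, then
\[
\|v\|_{L^\infty L^2}+\|v\|_{L^4L^4}\lesssim\|v(0)\|+\|h\|_{L^1L^2}.
\]
In particular $\|u-\tilde u\|\lesssim\|u(0)-\tilde u(0)\|$ for any two solutions of \eqref{main} bounded by $A$ in $H^1$.
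\item[(ii)] For smooth $u_0$ with $\|u_0\|_{H^1}\le A$, problem \eqref{main} has a smooth solution on $[0,T]$, and $\|u\|_{H^m}\lesssim\|u_0\|_{H^m}$ for every integer $m\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $B=\|v(0)\|+\|h\|_{L^1L^2}$ and $\phi=\|v\|_{L^4}^2$. Applying $\Pi_K$ and letting $K\to\infty$ justifies
\[
\frac d{dt}\|v\|^2+2\eps\|v_x\|^2=\int(2hv-a_xv^2)\,dx\le2\|h\|\|v\|+A\phi .
\]
Thus $\sup_{[0,t]}\|v\|^2+\eps\int_0^t\|v_x\|^2d\tau\lesssim\Phi(t)$. Consequently $H=\eps v_{xx}-(av)_x+h$ satisfies $\int_0^t\|H\|_{H^{-1}}d\tau\lesssim\Phi(t)^{1/2}$. Lemma \ref{lem:L4} for $\Pi_Kv$, with $\omega=k^3$ and $K\to\infty$, gives the hypothesis of \eqref{gron}, and the estimate follows. For $v=u-\tilde u$ take $a=\int_0^1f'(\tilde u+\theta v)\,d\theta$.

(ii) The classical energy method gives a smooth solution as long as the $H^2$ norm stays bounded, so a priori estimates suffice. The $L^2$ norm does not increase, $F$ is bounded, and $\frac d{dt}\int(F(u)+\frac12u_x^2)dx\lesssim\|u_x\|^2$. Hence $\|u\|_{H^1}\lesssim1$.

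Now $v=\partial_x^mu$ solves the equation in (i) with $a=f'(u)$. For $m=1$ we have $h=0$, which proves the claim and gives $\|u_x\|_{L^4L^4}\lesssim1$. For $m\ge2$, $h$ is a linear combination of terms
\[
f^{(n)}(u)\prod_{i=1}^n\partial_x^{j_i}u,\qquad n\ge2,\quad j_i\ge1,\quad\sum_i j_i=m+1 .
\]
If $n=2$, interpolation in $L^4$ bounds the $L^2$ norm of this term by $C\|u_x\|_{L^4}\|v\|_{L^4}$. If $n\ge3$, place each factor in $L^{2n}$. This gives the bound $C\prod_i\|u_x\|_{H^{\sigma_i}}$ with $\sigma_i=j_i-\frac12-\frac1{2n}$. Since $\sum_i\sigma_i\le m-1$ and $\|u_x\|\lesssim1$, it is at most $C\|v\|$ by interpolation. On a time interval of length $\tau\le1$ we therefore have $\|h\|_{L^1L^2}\lesssim\tau^{1/2}\|v\|_{L^4L^4}$. For a small fixed $\tau$ this is absorbed in (i), and we iterate.
\end{proof}

\subsection{The slow mode and a uniform stability estimate}
For $f=0$ and $\eps=0$, system \eqref{sys} has plane waves $e^{ik(x-St)}$ whose speed solves
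\begin{equation}\label{disp}
S=k^2(1-\beta S^2)(1-S/\alpha).
\end{equation}
On the branch $S\approx k^2$ the frequency differs from that of \eqref{main} by about $\alpha^{-1}k^5+\beta k^7$. This suggests the first of the three scales
\begin{equation}\label{scales}
N=\min\{\alpha^{1/5},\beta^{-1/7}\},\qquad \ell=N^{21/20},\qquad M=\ell^{4/3}=N^{7/5}.
\end{equation}
We always take $N$ large. Since $\alpha\ge N^5$ and $\beta\le N^{-7}$,
\begin{equation}\label{small}
\max\{\alpha^{-1/2},\ \beta^{1/2}M,\ \beta M^3\}\le\ell^{-2},\qquad \max\{\beta M^4,\ \alpha^{-1}M^2\}\le\ell^{-1}.
\end{equation}
By the implicit function theorem, $Y=(1-\xi Y^2)(1-\eta Y)$ has a smooth solution $Y(\xi,\eta)$ near the origin with $Y(0,0)=1$. For $|k|\le2M$ put
\[
S(k)=k^2Y(\beta k^4,k^2/\alpha),\qquad\mu(k)=\beta(1-S(k)/\alpha).
\]
Then \eqref{disp} holds, $0\le S\le k^2$ and $0<\mu\le\beta$. Also $(kS)''=k(6+O(\ell^{-1}))$, so Lemma \ref{lem:L4} applies to $\omega=kS$.

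Let $\chi$ be the multiplier $\chi_0(k/M)$, where $\chi_0\in C_c^\infty(-2,2)$ is fixed, even, $[0,1]$-valued and equal to one on $[-1,1]$. We measure defects by
\[
[d]=\|d\|_{L^\infty H^{-1}}+\|d\|_{L^2L^2}+\|\chi d_{xx}\|_{L^2L^2}.
\]
The next proposition turns an entropy inequality without any convexity in $v$ into a stability estimate. Its time norms are taken over $(0,t_*)$.

\begin{proposition}[Uniform stability]\label{prop}
Let $A\ge1$, $1\le\lambda\le\ell$ and $t_*\le T$. Let $\bV\in(L^\infty L^2)^4$ be a weakly continuous distributional solution of \eqref{lin}, and put $X(t)=\sup_{[0,t]}|\bV|_\lambda$. Suppose there are functions $a,b$ and a number $B$ such that, for a.e.\ $t$,
\begin{gather}
\|a\|_{H^1}\le A,\qquad\|q-ac\|\le A\alpha^{-1}\|\Psi\|,\qquad\|b\|\le A\lambda^2,\qquad\|b\|_{L^\infty}\le A\alpha,\label{H1}\\
|\bV(0)|_\lambda+[d]+\int_0^{t_*}|\br|_\ell\,d\tau\le B,\label{H2}\\
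e(\bV(t))^2\le A\Big(\|v(t)\|^2+\lambda^2B(B+X(t))+\int_0^t\Big(|\bV|_1^2+\int|b|v^2dx\Big)d\tau\Big).\label{H3}
\end{gather}
Then $X(t_*)\le CB$ for $N\ge N_0$, where $C$ and $N_0$ depend only on $A,T,\eps_0$.
\end{proposition}
\begin{proof}
Write $e=e(\bV)$.

\emph{Step 1: the slow variable.} Define
\[
z=Z\bV:=\chi\big(v+\mu\,\partial_x(W+\eps P_x-SP)\big).
\]
From \eqref{small} we obtain
\begin{equation}\label{zc}
\|z-\chi c\|\lesssim\ell^{-2}e .
\end{equation}
Combine this with $c_x=P-d$, the embedding $H^{1/4}\subset L^4$ and $M^{-3/4}=\ell^{-1}$. The result is
\begin{equation}\label{zv}
\begin{gathered}
\|z_x\|\lesssim e+\|d\|,\qquad\|v\|\lesssim\|z\|+M^{-1}e+\|d\|_{H^{-1}},\\
\|c\|_{L^4}\lesssim\|z\|_{L^4}+\ell^{-1}e+\|d\| .
\end{gathered}
\end{equation}
By \eqref{lin}, $\D(W+\eps P_x)=\beta^{-1}(P_x+\Psi)+r_3+\eps r_{4,x}$. Therefore
\begin{align*}
\D z&=\chi\big(-(q+\Psi)_x+(1-S/\alpha)(P_{xx}+\Psi_x)-\mu SW_{xx}\big)+Z\br,\\
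Sz_x&=\chi\big(Sv_x+\mu S(W_{xx}+\eps P_{xxx}-SP_{xx})\big).
\end{align*}
Relation \eqref{disp} says that $(1-S/\alpha)(1-\beta S^2)P_{xx}=-SP$. Adding the two lines gives
\begin{equation}\label{zeq}
\D z+Sz_x=-\chi q_x+\eps\chi\mu SP_{xxx}+h,\qquad h=Z\br-\chi Sd .
\end{equation}
Here $\|h\|_{L^1L^2}\lesssim B$ and $\|\chi\mu SP_{xx}\|\lesssim\beta M^4e\le\ell^{-1}e$.

\emph{Step 2: the $L^2$ norm of $z$.} Decompose
\[
\chi q=az+[\chi,a]c+\big(a(\chi c-z)+\chi(q-ac)\big)
\]
and integrate against $z_x$. The first term gives $-\frac12\int a_xz^2dx\le A\|z\|_{L^4}^2$. For the second, note that $\chi$ is convolution over $\R$ with a kernel $M\zeta(M\,\cdot)$, where $\zeta$ is a fixed Schwartz function. Thus
\[
[\chi,a]c(x)=\int_\R M\zeta(My)\big(a(x-y)-a(x)\big)c(x-y)\,dy .
\]
Since $\|a(\cdot-y)-a\|\le A|y|$, we get $\|[\chi,a]c\|_{L^{4/3}}\lesssim M^{-1}\|c\|_{L^4}$. Bernstein's inequality gives $\|z_x\|_{L^4}\lesssim M\|z\|_{L^4}$. The third term is $O(\ell^{-2}e)$ in $L^2$ by \eqref{H1} and \eqref{zc}. In view of \eqref{zv}, multiplication of \eqref{zeq} by $z$ yields
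\[
\frac d{dt}\|z\|^2+\eps\|z_x\|^2\lesssim\|z\|_{L^4}^2+\ell^{-2}e^2+\|d\|^2+\|z\|\|h\| .
\]
Put $\phi=X^2+\|z\|_{L^4}^2$ and $\Phi(t)=B^2+\int_0^t\phi\,d\tau$. As $\|z\|\lesssim|\bV|_\lambda$, we obtain
\begin{equation}\label{zL2}
\|z(t)\|^2+\eps\int_0^t\|z_x\|^2d\tau\lesssim\Phi(t)+BX(t).
\end{equation}

\emph{Step 3: the remaining components.} Since $v=c+\alpha^{-1}\Psi$, \eqref{H1} and \eqref{zv} give
\[
\lambda^{-2}\int|b|v^2dx\lesssim\|c\|_{L^4}^2+\lambda^{-2}e^2\lesssim\phi+\|d\|^2 .
\]
So \eqref{H3} implies $\lambda^{-2}e^2\lesssim\lambda^{-2}\|v\|^2+\Phi+BX$. Insert the bound for $\|v\|$ from \eqref{zv} and absorb the term $\lambda^{-2}M^{-2}e^2$, which is possible for large $N$. With \eqref{zL2} this gives $\lambda^{-2}e^2\lesssim\Phi+BX$. Since $M\ge\lambda$, the same bound follows for $\|v\|^2$. Taking suprema and using Young's inequality,
\begin{equation}\label{XPhi}
X(t)^2+\eps\int_0^t\|z_x\|^2d\tau\lesssim\Phi(t).
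\end{equation}

\emph{Step 4: conclusion.} By \eqref{zeq}, $H=z_t+Sz_x$ satisfies $\|H\|_{H^{-1}}\lesssim\eps\|z_x\|+X+\|h\|$. Hence $\int_0^t\|H\|_{H^{-1}}d\tau\lesssim\Phi(t)^{1/2}$. Lemma \ref{lem:L4} and \eqref{XPhi} give $\int_0^t\phi^2d\tau\lesssim\Phi(t)^2$. By \eqref{gron}, $\Phi\lesssim B^2$, and \eqref{XPhi} finishes the proof.
\end{proof}

\begin{corollary}[Linear estimate]\label{cor}
Let $1\le\lambda\le\ell$, and let $\bV$ and $a$ be smooth. Suppose that \eqref{lin} holds on $[0,t_*]$ with $q=av$, and that $\|a\|_{H^1}\le A$, $\|a_t\|\le A\lambda^2$ and $\|a_t\|_{L^\infty}\le A\alpha$. Then for $N\ge N_0$, with constants as above,
\[
\sup_{[0,t_*]}|\bV|_\lambda\lesssim|\bV(0)|_\lambda+[d]+\int_0^{t_*}|\br|_\lambda\,d\tau .
\]
\end{corollary}
\begin{proof}
Multiplying \eqref{lin} by $2(q,\Psi,W,P)$ gives
\[
\frac d{dt}\Big(\int av^2dx+e(\bV)^2\Big)+2\eps\int\big(q_xv_x+\alpha^{-1}\Psi_x^2+P_x^2\big)dx=\int(a_tv^2+2qr_1)\,dx+2\langle\bV,\br\rangle_e .
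\]
We have $|\int q_xv_x\,dx|\lesssim\|v\|_{H^1}^2\lesssim|\bV|_1^2+\|d\|^2+\alpha^{-2}\|\Psi_x\|^2$. For large $\alpha$ the last term is absorbed, so
\begin{equation}\label{energy}
\begin{aligned}
&\frac d{dt}\Big(\int av^2dx+e(\bV)^2\Big)+2\eps\|P_x\|^2\\
&\qquad\le\int(a_tv^2+2qr_1)\,dx+2\langle\bV,\br\rangle_e+C\big(|\bV|_1^2+\|d\|^2\big).
\end{aligned}
\end{equation}
The terms containing $\br$ are $O(\lambda^2|\bV|_\lambda|\br|_\lambda)$. Thus \eqref{H1}--\eqref{H3} hold with a larger $A$, with $b=a_t$, and with $B$ the right-hand side of the claim.
\end{proof}

\section{Dispersive and diffusive-dispersive asymptotics}\label{sec:conv}
Our only hypothesis on the limit problem is the following.

\begin{assumption}
We have $f\in C^\infty(\R)$ and $s\ge1$, and $u$ is a distributional solution of \eqref{main} on $[0,T]$ with $\|u_0\|_{H^s}+\|u\|_{L^\infty H^1}\le A$.
\end{assumption}

In this section constants, including the thresholds $N_0$, may depend on $f,s,A,T,\eps_0$ and on the number $\kappa$ below. With $m=\lfloor s\rfloor+1$ set
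\[
\rho_N=N^{-1/2}+\Big(\sum_k\min\{1,\langle k\rangle/N\}^{2(m-s)}\langle k\rangle^{2s}|\hat u_0(k)|^2\Big)^{1/2}.
\]
Then $\rho_N\lesssim1$, and $\rho_N\to0$ as $N\to\infty$ by dominated convergence. The errors in $L^2$ and $H^1$ will be
\begin{equation}\label{delta}
\delta_j=\rho_NN^{j-s}+\alpha^{-1}+\beta\ \lesssim\ \alpha^{-\min\{(s-j)/5,\,1\}}+\beta^{\min\{(s-j)/7,\,1\}},\qquad j=0,1 .
\end{equation}
We also put $\Lambda_n=1+\rho_NN^{n-s}$. For integers $n\ge1$,
\begin{equation}\label{Lam}
\begin{gathered}
\|\Pi_Nu_0\|_{H^n}\lesssim\Lambda_n\lesssim N^{n-1},\qquad\Lambda_{n+1}\le N\Lambda_n,\\
\alpha^{-1}\Lambda_{5+j}+\beta\Lambda_{7+j}\lesssim\delta_j,\qquad\delta_0\le\delta_1\le N\delta_0 .
\end{gathered}
\end{equation}
Fix a compact interval $J_0$, depending only on $A$, which contains the $1$-neighborhood of the range of $u$. Unless the original flux is mentioned, the proofs use a flux in $C_c^\infty(\R)$ that agrees with $f$ near $J_0$. We still call it $f$. The theorems are stated for the original flux.

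\subsection{The reference solution}
Let $u^K$ be the solution of \eqref{main} with datum $\Pi_Ku_0$ given by Lemma \ref{lem:limit}. For $\bar u=u^K$ define
\begin{equation}\label{ref}
\begin{gathered}
y=\D\bar u=\bar u_{xxx}-f(\bar u)_x,\qquad\bar\psi=-\bar u_{xx}+\beta y_t,\qquad R=\beta y_{tx}+\alpha^{-1}\D\bar\psi,\\
\bar\bU=(\bar u,\ \bar\psi,\ y-R,\ \bar u_x).
\end{gathered}
\end{equation}
Substitution into \eqref{sys} shows that the residual, the defect and the datum of $\bar\bU$ are
\begin{equation}\label{res}
\br=(-\beta y_{tx},0,R_t,-R_x),\qquad\bar d=\alpha^{-1}\bar\psi_x,\qquad\bar\bU(0)=\bU[\Pi_Ku_0]+(0,\beta y_t,-R,0)|_{t=0}.
\end{equation}
Express time derivatives through \eqref{main} and apply Moser's product estimates. With $n=3i+j$ this gives, at each time,
\begin{equation}\label{moser}
\begin{gathered}
\|\partial_t^i\partial_x^j\bar u\|\lesssim\|\bar u\|_{H^n},\qquad\|\partial_t^i\partial_x^jy\|\lesssim\|\bar u\|_{H^{n+3}},\\
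\|\partial_t^i\partial_x^jR\|\lesssim\alpha^{-1}\|\bar u\|_{H^{n+5}}+\beta\|\bar u\|_{H^{n+7}}+\alpha^{-1}\beta\|\bar u\|_{H^{n+9}}.
\end{gathered}
\end{equation}

\begin{lemma}[Consistency]\label{lem:ref}
For $K\ge1$ and $j=0,1$ we have $\|u-u^K\|_{H^j}\lesssim\rho_KK^{j-s}$. For $K=N$ we have $\|\bar u\|_{H^n}\lesssim\Lambda_n$ for every $n$, $\|y-R\|\lesssim\Lambda_3$, and, for $\lambda\ge1$,
\[
|\br|_\lambda+\|\bar d\|_{H^2}+\big|\bar\bU(0)-\bU[\Pi_Nu_0]\big|_\lambda\lesssim\delta_0+\lambda^{-1}\delta_1 .
\]
\end{lemma}
\begin{proof}
Let $\eta_K=\|(1-\Pi_K)u_0\|+K^{-m}\|\Pi_Ku_0\|_{H^m}$. Summing geometric series mode by mode gives $\sum_{i\ge0}(2^iK)^{2s}\eta_{2^iK}^2\lesssim\rho_K^2$. By Lemma \ref{lem:limit},
\[
\|u-u^K\|+K^{-m}\|u^K\|_{H^m}\lesssim\eta_K,\qquad\text{hence}\qquad\|(1-\Pi_K)u\|\lesssim\eta_K .
\]
This settles $j=0$. Splitting into dyadic frequency blocks above $K$, we also get
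\[
\|u-u^K\|_{H^1}^2\lesssim\sum_{i\ge0}(2^iK)^2\eta_{2^iK}^2\lesssim\rho_K^2K^{2-2s}.
\]
Now let $K=N$. Lemma \ref{lem:limit}(ii) gives $\|\bar u\|_{H^n}\lesssim\Lambda_n$. By \eqref{Lam} and \eqref{moser}, $\beta\|y_t\|_{H^1}+\|R\|\lesssim\delta_0$ and $\|R_x\|\lesssim\delta_1$. Likewise $\beta^{1/2}\|R_t\|\lesssim\beta^{1/2}N^3\delta_0\le\delta_0$ and $\|\bar\psi\|_{H^3}\lesssim\Lambda_5$. Insert these bounds into \eqref{res}.
\end{proof}

\subsection{Existence and convergence, uniformly in the diffusion}
We assume $\alpha^2\beta\ge\kappa$ for some fixed $\kappa>0$. This includes the scaling $\beta\sim\alpha^{-1}$. It also follows, with $\kappa=1/4$, from the ordering of the characteristic speeds imposed throughout \cite{BDR}.

\begin{theorem}[Main result I]\label{thm1}
Let Assumption $\mathcal S$ hold, and let $\eps\in[0,\eps_0]$, $\alpha^2\beta\ge\kappa$ and $N\ge N_0$. Let $g=\Pi_Nu_0$; if $s\ge6$, the choice $g=u_0$ is allowed as well.
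\begin{enumerate}
\item[(i)] System \eqref{sys} with datum $\bU[g]$ has a unique classical solution $\bU^\alpha\in C([0,T];H^3)^4$.
\item[(ii)] With $\delta_j$ from \eqref{delta},
\begin{equation}\label{rate}
\|u^\alpha-u\|_{L^\infty L^2}\le C\delta_0,\qquad\|u^\alpha-u\|_{L^\infty H^1}+\|p^\alpha-u_x\|_{L^\infty L^2}\le C\delta_1 .
\end{equation}
\item[(iii)] Let $\eps=0$. Every weak entropy solution with datum $\bU[g]$ and values in an interval $J$ with $\inf_Jf'>-\alpha$ coincides with $\bU^\alpha$.
\end{enumerate}
\end{theorem}

The condition in (iii) is automatic under \eqref{old}. For general $f$ it is weaker than the hyperbolicity condition $\alpha>\max_J|f'|$ of \cite{BDR}.

\begin{proof}
We first treat the smooth data $g=\Pi_{K'}u_0$, where $K'=N$, or $s\ge6$ and $N\le K'<\infty$. Uniformly in $K'$,
\begin{equation}\label{gbound}
\|g\|_{H^n}\lesssim\Lambda_n\quad(n\le6),\qquad\|g-\Pi_Nu_0\|_{H^n}\lesssim\rho_NN^{n-s}\quad(n\le3).
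\end{equation}
In Steps 1--4 we drop the superscript $\alpha$, so that $u$ denotes $u^\alpha$ and $d$ is given by \eqref{dalpha}. We may assume $|f'|\le\alpha/2$.

\emph{Step 1: local solution and entropy bound.} With $c=u-\psi/\alpha$, the problem is equivalent to
\begin{equation}\label{ueq}
(\alpha+f'(u))u_x-\eps u_{xx}=\alpha(p-d)-u_t
\end{equation}
together with $\D c=w$, $\beta w_t-p_x=\alpha(u-c)$ and $\D p=w_x$. This is a symmetric hyperbolic system with a constant nonnegative diagonal diffusion, which contributes terms of favorable sign to all energy estimates. The classical energy method \cite[Chapter 2]{Maj} gives a unique local solution in $C([0,T^*);H^n)$ for data in $H^n$, $n\ge3$. Its $H^n$ norm is controlled on bounded time intervals by the data and $\sup_t\|u\|_{W^{1,\infty}}$. For our data the solution is smooth.

By \eqref{gbound}, $e(\bU(0))+\|d\|\lesssim1$. Since $u_x=p-d+\psi_x/\alpha$,
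\[
\frac d{dt}\E(\bU)=-\eps\int\big(f'(u)u_x^2+\alpha^{-1}\psi_x^2+p_x^2\big)dx\lesssim\|p\|^2+\|d\|^2 .
\]
As $F$ is bounded, Gronwall's inequality gives $e(\bU)\lesssim1$.

\emph{Step 2: one time derivative.} The preparation \eqref{data} gives
\[
\bU_t(0)=\big(w(0)+\eps g_{xx},\ -\eps g_{xxxx},\ 0,\ w_x(0)+\eps g_{xxx}\big).
\]
In particular $\|u_t(0)\|\lesssim N^2$ and $\|u_t(0)\|_{H^1}\lesssim N^3$. Thus the inequalities
\begin{equation}\label{boot}
\|u_t\|\le\ell^2,\qquad\|u_t\|_{H^1}\le\ell^3
\end{equation}
are strict at $t=0$. Suppose they hold on $[0,t_*]\subset[0,T]$. Then $\|u_t\|_{L^\infty}\lesssim\ell^{5/2}\le\alpha$. Multiply \eqref{ueq} by $u_x$ and integrate. The diffusion term drops out, so
\[
\|u_x\|\le2\|p-d\|+2\alpha^{-1}\|u_t\|\lesssim1 .
\]
The mean of $u$ is conserved, hence $\|u\|_{H^1}\lesssim1$. Therefore $a=f'(u)$ satisfies the hypotheses of Corollary \ref{cor} with $\lambda=\ell$.

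The function $\bU_t$ solves \eqref{lin} with $q=au_t$, $\br=0$ and defect $d_t=\eps d_{xx}$. We have $|\bU_t(0)|_\ell\lesssim\Lambda_3+\ell^{-1}\Lambda_4\lesssim\Lambda_3$ and $[d_t]\lesssim M^2\alpha^{-1}\Lambda_5\le\Lambda_3$. Consequently
\begin{equation}\label{Ut}
\|u_t\|+\ell^{-1}e(\bU_t)\lesssim\Lambda_3\lesssim N^2 .
\end{equation}

\emph{Step 3: two time derivatives.} The function $\bU_{tt}$ solves \eqref{lin} with $q=au_{tt}$ and $\br=(-G_x,-\alpha G_x,0,0)$, where $G=f''(u)u_t^2$. By \eqref{boot}, $\|G_x\|\lesssim\ell^{11/2}$. With \eqref{small} this gives
\[
|\br|_\ell\lesssim\alpha^{1/2}\ell^{9/2}\le\alpha\ell^{5/2}\le\alpha N^3 .
\]
Differentiating \eqref{sys} in time and using \eqref{gbound}, we find at $t=0$
\[
\|u_{tt}\|+\beta\|w_{tt}\|\lesssim\Lambda_5,\qquad\|\psi_{tt}\|\lesssim\alpha\Lambda_5+\Lambda_6,\qquad\|p_{tt}\|\lesssim\Lambda_6 .
\]
Since $\beta^{-1/2}\lesssim\alpha$, it follows that $e(\bU_{tt}(0))\lesssim\alpha N^4$ and $|\bU_{tt}(0)|_\ell\lesssim\alpha N^3$. The energy identity for the heat equation shows that $d_{tt}=\eps^2\partial_x^4d$ obeys $[d_{tt}]\lesssim M^2\|d(0)\|_{H^3}\lesssim M^2\le\alpha$. Corollary \ref{cor} now gives $\|u_{tt}\|\lesssim\alpha N^3$.

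\emph{Step 4: continuation up to $T$.} Differentiate \eqref{ueq} in time, multiply by $u_{tx}$ and integrate:
\[
\|u_{tx}\|\lesssim\|p_t\|+\|d_t\|+\alpha^{-1}\big(\|u_{tt}\|+\|u_t\|_{L^\infty}\|u_x\|\big)\lesssim\ell N^2 .
\]
Together with \eqref{Ut}, this improves both bounds in \eqref{boot} by a factor $CN^{-1/10}<1$. By continuity, \eqref{boot} and \eqref{Ut} hold as long as the solution exists in $[0,T]$.

If $\eps>0$, equation \eqref{ueq} then bounds $u_{xx}$ in $L^2$. If $\eps=0$, it bounds $u_x$ in $L^\infty$, because $u_t$, $d$ and $p$ are bounded in $H^1$; recall $p_x=\beta w_t-\psi$. In both cases $\|u\|_{W^{1,\infty}}$ has a bound that may depend on $\alpha,\beta,\eps$, but not on $t$ or $K'$. Hence the solution exists on $[0,T]$.

\emph{Step 5: the error.} We restore the superscripts. Let $\bV=\bU^\alpha-\bar\bU$, with $K=N$ in \eqref{ref}. Then $q=av$ with $a=\int_0^1f'(\bar u+\theta v)\,d\theta$. By Step 2 and Lemma \ref{lem:ref},
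\[
\|a\|_{H^1}\lesssim1,\qquad\|a_t\|\lesssim\Lambda_3,\qquad\|a_t\|_{L^\infty}\lesssim\alpha .
\]
So Corollary \ref{cor} applies with $\lambda=N$, and also with $\lambda=1$ if $s\ge3$. From \eqref{dalpha} and \eqref{gbound},
\begin{equation}\label{gdata}
\big|\bU[g]-\bU[\Pi_Nu_0]\big|_\lambda+\|d^\alpha\|_{H^2}\lesssim\delta_0+\lambda^{-1}\delta_1 .
\end{equation}
With Lemma \ref{lem:ref} we conclude that $|\bV|_\lambda\lesssim\delta_0+\lambda^{-1}\delta_1$. The choice $\lambda=N$ gives $\|v\|\lesssim\delta_0$ and $e(\bV)\lesssim N\delta_0$. For $s\le3$ we have $N\delta_0\le\rho_NN^{1-s}+2N^{-4}\lesssim\delta_1$, and for $s\ge3$ we use $\lambda=1$. In all cases $e(\bV)\lesssim\delta_1$.

To estimate $u^\alpha_x$, multiply the second equation of \eqref{sys} by $\psi^\alpha_x$ and integrate. With \eqref{Ut},
\[
\|\psi^\alpha_x\|\le\alpha^{-1}\|\psi^\alpha_t\|+\|f(u^\alpha)_x\|+\|w^\alpha\|\lesssim\Lambda_3+\|y-R\|+\beta^{-1/2}e(\bV).
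\]
Since $u^\alpha_x-p^\alpha=\alpha^{-1}\psi^\alpha_x-d^\alpha$, we get
\begin{equation}\label{uxp}
\|u^\alpha_x-p^\alpha\|\lesssim\alpha^{-1}(\Lambda_3+\|y-R\|)+e(\bV),
\end{equation}
which is $O(\delta_1)$. Now \eqref{rate} follows from $\|u-\bar u\|_{H^j}\lesssim\delta_j$.

If $s\ge6$, let $K'\to\infty$ with $\alpha,\beta,\eps$ fixed. By Steps 1 and 4 the solutions are bounded in $L^\infty H^3$, so a subsequence converges in $C([0,T];H^2)$. By local uniqueness and the continuation criterion, the limit is the classical solution with datum $\bU[u_0]$. It inherits \eqref{rate}. Finally, $\|u^\alpha-u\|_{L^\infty}^2\lesssim\delta_0\delta_1\lesssim N^{-1}$. Thus $u^\alpha$ takes values in $J_0$, and $\bU^\alpha$ solves the system with the original flux. This proves (i) and (ii).

\emph{Step 6: weak entropy solutions.} Here $f$ is the original flux, and constants may depend on all parameters and solutions. Both $J$ and $J_0$ contain the range of $g$. So $J\cup J_0$ is an interval, on which $\inf f'>-\alpha$. Apply Lemma \ref{lem:rel} with $\bar\bU=\bU^\alpha$ and $\br=0$. It gives $\mathcal H(t)\le C\int_0^t\|v\|^2d\tau$. Because $\alpha^{-1}\Psi^2=\alpha(v-c)^2$, Young's inequality yields $\|\bV\|^2\le C_1\mathcal H+C_2\|c\|^2$. Since $c_t=W$ and $c(0)=0$, we have $\|c(t)\|^2\le T\int_0^t\|W\|^2d\tau$. Gronwall's inequality gives $\bV=0$.
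\end{proof}

\subsection{First-order convergence for fixed diffusion}
For fixed $\eps>0$, parabolic smoothing gives first order already at the regularity assumed in \cite[Main result II]{BDR}.

\begin{theorem}[Main result II]\label{thm2}
In Theorem \ref{thm1} let $\eps>0$, $s=6$ and $g=u_0$. Then, with $C$ and $N_0$ depending also on $\eps$,
\[
\|u^\alpha-u\|_{L^\infty H^1}+\|p^\alpha-u_x\|_{L^\infty L^2}\le C(\alpha^{-1}+\beta).
\]
\end{theorem}
\begin{proof}
Put $\delta=\alpha^{-1}+\beta$ and use \eqref{ref} with $K=\delta^{-1/5}\le N^{7/5}$. By Lemma \ref{lem:ref}, $\|u-\bar u\|_{H^1}\lesssim\delta$. By Lemma \ref{lem:limit}, $\|\bar u\|_{H^n}\lesssim K^{n-6}$ for $n\ge6$. As $\bar u$ is bounded in $W^{1,\infty}$, the usual commutator estimate gives
\[
\frac d{dt}\|\bar u\|_{H^n}^2+2\eps\|\bar u_x\|_{H^n}^2\lesssim\|\bar u\|_{H^n}^2 .
\]
Multiply by $t^{n-6}$ and argue by induction on $n\ge6$. This bounds $t^{n-6}\|\bar u\|_{H^n}^2$ and $\int_0^Tt^{n-6}\|\bar u\|_{H^{n+1}}^2dt$. Hence
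\[
\|\bar u\|_{L^2H^7}\lesssim1,\qquad\|\bar u(t)\|_{H^n}\lesssim\min\{K,t^{-1/2}\}^{n-6}\quad(n\ge6).
\]
Since $\alpha^{-1},\beta\le K^{-5}$, \eqref{moser} yields $\|R\|\lesssim\delta K$, $\|\bar d\|_{H^2}\lesssim\delta$ and
\[
\|r_1\|_{L^2L^2}+\|R\|_{L^2L^2}\lesssim\delta,\qquad\|R_x\|_{L^1L^2}\lesssim\delta\log K,\qquad\beta^{1/2}\|R_t\|_{L^1L^2}\lesssim\delta^{3/2}K^2\le\delta .
\]
As before it suffices to take $g=\Pi_{K'}u_0$ with $K'\ge\max\{K,N\}$ and let $K'\to\infty$. For $\bV=\bU^\alpha-\bar\bU$ we have
\[
|\bV(0)|_1\lesssim K^{-5}+\delta^{1/2}K^{-3}+\delta^{3/2}K\lesssim\delta,\qquad\|d^\alpha\|_{H^2}\lesssim\delta .
\]
Because $\ell^{-1}\log K\lesssim1$, condition \eqref{H2} holds with $\lambda=1$ and $B=C\delta$. Condition \eqref{H1} holds with $a$ as in Step 5 above and $b=a_t$. In \eqref{energy} we estimate the contribution of $r_4$ by
\[
2\int Pr_4\,dx=2\int P_xR\,dx\le2\eps\|P_x\|^2+\eps^{-1}\|R\|^2,
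\]
and those of $r_1,r_3$ as in Corollary \ref{cor}. This gives \eqref{H3}. Proposition \ref{prop} yields $|\bV|_1\lesssim\delta$. Estimate \eqref{uxp} holds for the present $\bar\bU$ as well and completes the proof.
\end{proof}

\subsection{Weak entropy solutions with general data}
For unprepared data shocks may form. The next result covers such solutions, with no sign condition on $f'$ and no relation between $\alpha$ and $\beta$. As in \cite{BDR}, their existence is assumed here.

\begin{theorem}\label{thm3}
Let Assumption $\mathcal S$ hold with $\eps=0$ and $f',f''\in L^\infty(\R)$. Let $\bU^\alpha$ be a weak entropy solution whose datum $\bU_0$ has defect $d_0$, with $|\bU_0|_1+\|d_0\|\le A$. Let $\lambda=N$; if $s\ge3$, the choice $\lambda=1$ is allowed as well. Then for $N\ge N_0$,
\[
\|u^\alpha-u\|+\lambda^{-1}\|p^\alpha-u_x\|\lesssim\delta_0+\lambda^{-1}\delta_1+\big|\bU_0-\bU[\Pi_Nu_0]\big|_\lambda+\|d_0\|_{H^2}.
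\]
\end{theorem}
\begin{proof}
Take $\bar\bU$ from \eqref{ref} with $K=N$. For large $N$, $\bar u$ takes values in $J_0$, so \eqref{res} holds for the original flux. We work with that flux.

We first bound $p^\alpha$. Since $|F(u)|\lesssim1+u^2$, the entropy inequality gives $e(\bU^\alpha)\lesssim1+\|u^\alpha\|$. The function $\zeta=u^\alpha+\beta w^\alpha_x$ solves $\zeta_t=p^\alpha_{xx}-f(u^\alpha)_x$, hence $\|\zeta(t)\|_{H^{-2}}\lesssim1+\int_0^t\|u^\alpha\|d\tau$. The derivative of $u^\alpha-\psi^\alpha/\alpha$ is $p^\alpha-d_0$. Interpolation therefore gives, for every $\theta>0$,
\[
\|u^\alpha\|\le\theta\big(e(\bU^\alpha)+A\big)+C_\theta\big(\|\zeta\|_{H^{-2}}+(\alpha^{-1/2}+\beta^{1/2})e(\bU^\alpha)\big).
\]
Choose $\theta$ small and then $N$ large. Gronwall's inequality yields $|\bU^\alpha|_1\lesssim1$.

Let $\bV=\bU^\alpha-\bar\bU$, $a=\int_0^1f'(\bar u+\theta c)\,d\theta$ and $b=\bar u_t$. Then $\|a\|_{H^1}\lesssim1$, because $c_x=P-d$ is bounded in $L^2$. Also $|q-ac|=|f(\bar u+v)-f(\bar u+c)|\lesssim|\Psi|/\alpha$, $\|b\|\lesssim\Lambda_3\lesssim\lambda^2$ and $\|b\|_{L^\infty}\lesssim\Lambda_4\lesssim\alpha$. This is \eqref{H1}. By Lemma \ref{lem:ref}, \eqref{H2} holds with $B$ a multiple of the asserted bound, even with $|\br|_\lambda$ in place of $|\br|_\ell$. Finally $|\mathcal H-\frac12e(\bV)^2|\lesssim\|v\|^2$ and $|q-f'(\bar u)v|\lesssim v^2$, so Lemma \ref{lem:rel} gives \eqref{H3}. Apply Proposition \ref{prop} and Lemma \ref{lem:ref}.
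\end{proof}

\begin{remark}\label{rem:data}
Theorem \ref{thm3} gives $\|u^\alpha-u\|\lesssim\delta_0$ and $\|p^\alpha-u_x\|\lesssim\delta_1$ for the data of Theorem \ref{thm1}, by \eqref{gdata}. For $1\le s\le3$ it gives the same bounds for the untruncated datum $\bU_0=(u_0,0,0,u_{0,x})$. Indeed, then $d_0=0$ and $|\bU_0-\bU[\Pi_Nu_0]|_N\lesssim\rho_NN^{-s}+N^{-7/2}\lesssim\delta_0$.

For $s\ge6$, changing the third entry of $\bU[u_0]$ by a fixed $L^2$ function adds $O(\beta^{1/2})$ to the bound. So \eqref{err} holds without monotonicity for $\eps=0$ also with the sign printed in \cite{BDR} for $\gamma>0$.
\end{remark}

\section{Optimality of the rates}\label{sec:opt}
We show that each of the terms $N^{1-s}$, $\alpha^{-1}$ and $\beta$ in \eqref{rate} is necessary, whatever the flux. Throughout, $\alpha^2\beta\ge\kappa$, $\bU^\alpha$ is the solution from Theorem \ref{thm1}, and $\Err$ is defined in \eqref{err}.

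\subsection{The first-order barrier}
\begin{theorem}\label{thm4}
Let Assumption $\mathcal S$ hold with $s\ge3$ and fixed $\eps\ge0$. If $w_0:=u_{0,xxx}-f(u_0)_x\not\equiv0$, then
\[
\liminf_{N\to\infty}\frac{\Err}{\alpha^{-1}+\beta}>0 .
\]
\end{theorem}
For $\eps=0$ the hypothesis just says that $u$ is not stationary.
\begin{proof}
Otherwise $\Err=o(\alpha^{-1})$ or $\Err=o(\beta)$ along a sequence. Put $y=\D u=u_{xxx}-f(u)_x$, which has mean zero. Since $e(\bU^\alpha)\lesssim1$, we have in distributions
\[
\psi^\alpha=\beta w^\alpha_t-p^\alpha_x\to-u_{xx},\qquad w^\alpha=\D(u^\alpha-\psi^\alpha/\alpha)\to y .
\]
If $\Err=o(\alpha^{-1})$, then $\alpha d^\alpha-\psi^\alpha_x=\alpha(p^\alpha-u^\alpha_x)\to0$. Applying $\D$ gives $y_{xxx}=0$. If $\Err=o(\beta)$, subtract \eqref{main} from
\[
\D u^\alpha+f(u^\alpha)_x-p^\alpha_{xx}=-\beta w^\alpha_{tx}
\]
and divide by $\beta$. This gives $y_{tx}=0$. In both cases $y$ does not depend on $t$, so $y=w_0\in L^2$. Thus $\D u=w_0$, $u(t)\in H^3$, and
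\[
\int u(t)\,w_0\,dx=\int u\,(u_{xxx}-f(u)_x)\,dx=0\qquad(0\le t\le T).
\]
If $\eps=0$, then $u=u_0+tw_0$, and hence $w_0=0$. If $\eps>0$, then $u=u_\infty+\exp(\eps t\partial_x^2)(u_0-u_\infty)$, where $-\eps u_{\infty,xx}=w_0$. This expression is analytic in $t>0$, so its integral against $w_0$ vanishes for all $t>0$. Letting $t\to\infty$ gives $\eps\|u_{\infty,x}\|^2=0$. Again $w_0=0$, a contradiction.
\end{proof}

\subsection{The regularity barrier}
\begin{theorem}\label{thm5}
Let $\eps=0$, $f\in C^\infty(\R)$, $s\ge1$ and $T>0$. There are $\tau,c_0>0$ with the following property. For all large $N$, the datum $u_0=\tau n^{-s}\cos nx$ with $n=\lfloor N\rfloor$ has a solution satisfying Assumption $\mathcal S$ with $A=1$, and
\[
\|u^\alpha-u\|_{L^\infty L^2}\ge c_0N^{-s},\qquad\|p^\alpha-u_x\|_{L^\infty L^2}\ge c_0N^{1-s}.
\]
\end{theorem}
Here $\Pi_Nu_0=u_0$, so the loss is not caused by truncating the datum.
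\begin{proof}
Constants do not depend on the small number $\tau$. By Lemma \ref{lem:limit}(ii), the solution for a flux cut off outside $[-1,1]$ satisfies $\|u\|_{H^1}\lesssim\tau$. It therefore solves the original equation, and Assumption $\mathcal S$ holds.

Put $\eta=\tau n^{-s}$ and $a_0=f'(0)$. The wave $u^{\rm lin}=u_0(x-(a_0+n^2)t)$ solves \eqref{main} up to the term $(f'(u^{\rm lin})-a_0)u^{\rm lin}_x=O(\tau\eta)$. By Lemma \ref{lem:limit}(i),
\begin{equation}\label{ulin}
\|u-u^{\rm lin}\|\lesssim\tau\eta .
\end{equation}
By the intermediate value theorem there is $Y_n\in[\frac12,1]$ with
\[
Y_n=\nu(1-\beta\sigma^2),\qquad\text{where }\sigma=a_0+n^2Y_n,\quad\nu=1-n^2Y_n/\alpha .
\]
For large $N$ it satisfies
\[
\vartheta:=n^3(1-Y_n)=(1+o(1))(\beta n^7+\alpha^{-1}n^5)\in[\tfrac12,3].
\]
Define $\varphi=u_0(x-\sigma t)$, $\bar u=\varphi+\alpha^{-1}u_{0,xx}$, $G=f(\bar u)-a_0\varphi$ and
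\[
\bar\bU=\big(\bar u,\ n^2Y_n\varphi,\ \nu\varphi_t-G_x,\ \nu\varphi_x\big).
\]
Substitution shows that $\bar\bU$ has the same defect as $\bU^\alpha$, and the residual $\br=(-G_x,0,G_{xt},-G_{xx})$. Since $G_x=(f'(\bar u)-a_0)\bar u_x+a_0\alpha^{-1}u_{0,xxx}$, we get
\[
|\br|_N\lesssim\|G_x\|+N^{-1}\|G_{xx}\|+N^{-3}\|G_{xt}\|\lesssim(\tau+N^{-1})\eta .
\]
Both $1-Y_n$ and $1-\nu$ are $O(N^{-3})$, which gives $|\bU[u_0]-\bar\bU(0)|_N\lesssim N^{-1}\eta$. Moreover $\|\bar u\|_{H^1}\lesssim1$ and $\|\bar u_t\|_{L^\infty}\lesssim N^2$. As in Step 5 of the proof of Theorem \ref{thm1}, Corollary \ref{cor} with $\lambda=N$ yields
\begin{equation}\label{uphi}
\|u^\alpha-\varphi\|+N^{-1}\|p^\alpha-\varphi_x\|\lesssim(\tau+N^{-1})\eta .
\end{equation}
At $t_0=\min\{T,1\}$, the $n$-th Fourier coefficient of $\varphi-u^{\rm lin}$ has modulus $\eta\sin(\vartheta t_0/2)\ge\eta\sin(t_0/4)$. By \eqref{ulin} and \eqref{uphi}, the $n$-th coefficients of $u^\alpha-u$ and of $n^{-1}(p^\alpha-u_x)$ have modulus at least $\eta(\sin(t_0/4)-C\tau-CN^{-1})$. Choose $\tau$ small and $N$ large.
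\end{proof}

\section{Conclusions and outlook}\label{sec:end}
The approximation \eqref{sys} converges for every smooth flux and every finite-energy solution of \eqref{main}. With prepared data it develops no shocks on $[0,T]$ once the relaxation parameters are sufficiently stiff. For $\eps=0$ and $\alpha^2\beta\ge\kappa$, Theorems \ref{thm1}, \ref{thm4} and \ref{thm5} show that the largest value of $\Err$ under Assumption $\mathcal S$, with $A\ge1$, is comparable to
\[
\alpha^{-\min\{(s-1)/5,\,1\}}+\beta^{\min\{(s-1)/7,\,1\}} .
\]
So the scaling $\beta\sim\alpha^{-1}$ balances the two contributions for $s\ge8$, whereas $\beta\sim\alpha^{-7/5}$ does so for $1<s\le6$. For $H^6$ data and $\beta=\alpha^{-1}$, the optimal order is $5/7$ if $\eps=0$ and $1$ if $\eps>0$.

Three questions are not settled here. For fixed $\eps>0$ and $s<6$ we do not claim that the exponents are optimal. For $\alpha^2\beta\to0$ we have only the conditional Theorem \ref{thm3}. Finally, our constants depend on $\gamma$, so the joint limit of stiff relaxation and vanishing dispersion is not covered.

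\begin{thebibliography}{99}
\bibitem{BIT} A.~V. Babin, A.~A. Ilyin, E.~S. Titi, On the regularization mechanism for the periodic Korteweg--de Vries equation, \emph{Comm. Pure Appl. Math.} 64 (2011), 591--648.
\bibitem{BDR} R. Barthwal, F. Dhaouadi, C. Rohde, On hyperbolic approximations for a class of dispersive and diffusive-dispersive equations, arXiv:2512.04882.
\bibitem{BDR2} R. Barthwal, F. Dhaouadi, C. Rohde, Energy consistent hyperbolic approximation for a class of fourth-order partial differential equations, arXiv:2608.09478.
\bibitem{BS} J.~L. Bona, R. Smith, The initial-value problem for the Korteweg--de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 555--601.
\bibitem{Bou} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, \emph{Geom. Funct. Anal.} 3 (1993), 209--262.
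\bibitem{CR} A. Corli, C. Rohde, Singular limits for a parabolic-elliptic regularization of scalar conservation laws, \emph{J. Differential Equations} 253 (2012), 1399--1421.
\bibitem{Daf} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{Duc} V. Duch\^ene, Rigorous justification of the Favrie--Gavrilyuk approximation to the Serre--Green--Naghdi model, \emph{Nonlinearity} 32 (2019), 3772--3797.
\bibitem{DDM} V. Duch\^ene, A. Duran, K. Msheik, Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems, arXiv:2606.01913.
\bibitem{GLRS} J. Giesselmann, F. Leotta, H. Ranocha, J. Sch\"utz, Justification and structure- and asymptotic-preserving discretizations of a hyperbolized Cahn--Hilliard equation, arXiv:2606.09299.
\bibitem{GR} J. Giesselmann, H. Ranocha, Convergence of hyperbolic approximations to higher-order PDEs for smooth solutions, \emph{SMAI J. Comput. Math.} 12 (2026), 75--102.
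\bibitem{HY} Y. Hong, C. Yang, On the Korteweg--de Vries limit for the Boussinesq equation, arXiv:2403.16648.
\bibitem{KL} H. Koch, R. Liu, The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit, arXiv:2609.27190.
\bibitem{KO} S. Kwon, T. Oh, On unconditional well-posedness of modified KdV, \emph{Int. Math. Res. Not.} (2012), 3509--3534.
\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{MT} L. Molinet, T. Tanaka, Unconditional well-posedness for some nonlinear periodic one-dimensional dispersive equations, arXiv:2105.08731.
\bibitem{MT2} L. Molinet, T. Tanaka, Refined bilinear Strichartz estimates with application to the well-posedness of periodic generalized KdV type equations, arXiv:2207.08725.
\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.
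\end{thebibliography}
\end{document}
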